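# Temperleyan forests on Riemann surfaces under the invariance principle alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Laslier and Ray proved that Temperleyan cycle-rooted spanning forests on a Riemann surface have a universal scaling limit. They assume an invariance principle, a bound on the density of vertices, and a crossing estimate at all scales down to the mesh. Their proof gives no formula for the limit. We remove the last two assumptions and identify the limit as an explicit reweighting of the unconditioned forest. We also find the asymptotics of the probability that a forest is Temperleyan.

## 1. Introduction

### 1.1 The model

Let $M$ be a compact connected Riemann surface, possibly with boundary, with $k=-\chi(M)\ge0$. Fix a smooth conformal metric and distinct interior points $x_1,\dots,x_k$.

Let $\Gamma_n$ be finite graphs embedded in $M$, with transition probabilities $q$ that need not be reversible. They meet $\partial M$ only in vertices, which are absorbing. For each $i$, two distinct vertices $u_i,v_i$ are joined by an arc $e_i$ through $x_i$ that does not otherwise meet $\Gamma_n$, and $\operatorname{diam}e_i\to0$.

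Let each non-boundary vertex independently choose an outgoing edge, its *arrow*, according to $q$. Condition on the absence of contractible cycles, including cycles of length two. The resulting law $P_n$ is that of the *cycle-rooted spanning forest* $T$. The *branch* of a vertex is the path obtained by following the arrows.

The *skeleton* $\mathfrak s$ is the union of the arcs $e_i$ and the branches of all the $u_i,v_i$. The *Temperleyan event* $\mathsf T$ is that all components of $M\setminus(\mathfrak s\cup\partial M)$ are annuli. There is no condition if $k=0$. As in [BLR2], we assume that some Temperleyan forest has positive weight.

For a graph $G\subset M$, let $N(G)$ be the number of components of $M\setminus(G\cup\partial M)$. Then $N=N(T\cup\mathfrak s)$ is the number of dual cycles. For $\alpha>0$ define the probability measure
$$P_n^\alpha\ \propto\ \alpha^N\,1_{\mathsf T}\,P_n .$$
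The laws $\mathbb P_{\rm Wils}$ and $\mathbb P_{\rm Temp}$ of [BLR2] are $P_n^1$ and $P_n^2$.

Curves are compared uniformly, up to reparametrisation. A forest is encoded by the closure of its set of simple arrow paths, and these sets are compared in the Hausdorff metric. Convergence in this sense implies convergence in the Schramm topology of [BLR2].

Our only analytic hypothesis is the invariance principle.

**(IP)** The maximal diameter of an edge tends to $0$ and the vertices become dense. For some small $r_0>0$, whenever vertices $z_n$ tend to $z\in M$, the walk from $z_n$ converges in law to Brownian motion from $z$. Both are stopped on reaching $\partial M$ or distance $r_0$ from $z$.

### 1.2 Previous results

The main theorem of Berestycki, Laslier and Ray [BLR2] says that $P_n^1$ and $P_n^2$ have universal, conformally invariant limits. Their setting gives (IP) (see §2.3 there). In addition they require a mesh size $\delta$ such that:

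- every ball of radius $\delta$ contains boundedly many vertices;
- the walk crosses rectangles of every size above $C\delta$ with uniformly positive probability.

They point out that their method gives no concrete description of the limit.

The same two assumptions appear in Pang's universality theorem for loop soups [P], where they are used for Schramm's finiteness lemma. Ray and Yu [RY] proved quantitative crossing estimates for certain random planar graphs. Basok [B] identified the limit of the associated dimer height function on suitable graphs. That result concerns the field rather than the forest.

On the square lattice in a simply connected domain, disjoint branches from neighbouring vertices were analysed with Fomin's identity by Beneš, Lawler and Viklund [BLV] and by Berestycki, Lis, Liu and Peltola [BLLP]. The latter show that the endpoints follow the circular orthogonal ensemble.

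### 1.3 New results

**Theorem 1.** *Assume (IP). For every $\alpha>0$, the forest under $P_n^\alpha$ converges in law. The limit $P^\alpha$ depends only on $\alpha$ and on the conformal type of $(M,x_1,\dots,x_k)$. All exponential moments of the number of cycles, and of $N$, are bounded uniformly in $n$.*

To describe the limit, fix disjoint conformal charts centred at the $x_i$, each covering $\{|z|<3\}$. Write $B_r^i$ for the disc of radius $r$ in the $i$th chart.

Let $S$ be a finite set of interior points other than the $x_i$. Let $F_S$ be the union of the branches of the vertices nearest to $S$. Under the *unconditioned* law $P_n$ it converges to a finite embedded graph $\mathcal F_S$ built from SLE$_2$ curves (Proposition 5.3). We write $E$ for expectation over $\mathcal F_S$.

Let $U_i$ be the component of $x_i$ in $B_1^i\setminus\mathcal F_S$, and let $\psi_i:\mathbb D\to U_i$ be conformal with $\psi_i(0)=x_i$. Given angles $\theta_i,\theta_i'$, let $G$ be the union of $\mathcal F_S\cup\partial M$ with the hyperbolic geodesics of the $U_i$ from $\psi_i(e^{\mathrm i\theta_i})$ to $\psi_i(e^{\mathrm i\theta_i'})$. Call $G$ *admissible* if these geodesics end on $\mathcal F_S$ and each component of $G$ is $\pi_1$-injective in $M$. Set
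$$W_S=\prod_{i=1}^k|\psi_i'(0)|^{-3/4}\int_{[0,2\pi)^{2k}}1_{\{G\text{ admissible}\}}\,\alpha^{N(G)}\prod_{i=1}^k\frac{|e^{\mathrm i\theta_i}-e^{\mathrm i\theta_i'}|}{16\pi}\,d\theta_i\,d\theta_i' .$$

Finally, let $c_{n,i}$ be the probability that the branches of $u_i$ and $v_i$ are disjoint in the wired spanning tree of $B_1^i$. Put $\mathbf c_n=\prod_i c_{n,i}$.

**Theorem 2.** *Assume (IP). Let $S\subset S_1\subset S_2\subset\cdots$ be finite sets as above with dense union. Then $\mathcal Z=\lim_jE[W_{S_j}]$ exists in $(0,\infty)$, and*
$$E_n[\alpha^N1_{\mathsf T}]\sim\mathcal Z\,\mathbf c_n .$$
*For every bounded continuous $\Phi$,*
$$\lim_n E^\alpha_n[\Phi(F_S)]=\mathcal Z^{-1}\lim_jE[\Phi(\mathcal F_S)\,W_{S_j}].$$
*These limits determine $P^\alpha$.*

For example, in a smooth multiply connected planar domain, (IP) holds for the Delaunay graphs, with their canonical conductances, of any point sets whose Voronoi cells shrink uniformly [BG, Theorem A]. If the cell sizes in two regions have unbounded ratio, no choice of $\delta$ satisfies both extra assumptions of [BLR2]. We make no claim about the dimer height function under (IP) alone.

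The difficulty is that $\mathsf T$ is a degenerate conditioning that starts at the microscopic scale, where (IP) gives no estimates. We replace microscopic estimates by three arguments:

- a lowest-crossing proof of Schramm's finiteness lemma (§4);
- a Hurwitz-type theorem that controls Fomin's determinant at two neighbouring vertices (§6);
- an exponent comparison that prevents branches from returning to a puncture (§7).

## 2. Consequences of (IP)

Macroscopic parameters are always fixed first, and estimates are asserted for all sufficiently large $n$. We often omit $n$. The walk in an open set is killed when its curve leaves that set. We write $B_r$ for a disc in a chart and $\tilde M$ for the universal cover.

By compactness, (IP) is uniform in the starting point. By the Markov property it extends to longer pieces of trajectory. So the walk follows any given tube with probability bounded below. It also makes a circuit in a given annulus with probability bounded below in terms of the modulus. We use three standard consequences (compare [YY]).

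**(R1) Hitting.** Suppose closed sets $K_n$ converge to $K$, and their components have diameters bounded below. Then the walk, with its first hit of $K_n$ marked, converges to Brownian motion with its first hit of $K$ marked. Indeed, Brownian motion makes arbitrarily small circuits just after that hit. Hence Beurling's estimate transfers: the walk crosses $B_R\setminus B_r$ while avoiding a given curve that crosses it with probability at most $C(r/R)^{1/2}$.

**(R2) Harmonic functions.** If $h$ is harmonic, the maximum principle gives a directed path from any vertex $y$ to the boundary along which $h\ge h(y)$. By (R1), a nonnegative harmonic function in $B_R$ therefore satisfies
$$\min_{B_r}h\ge\big(1-C\sqrt{r/R}\big)\max_{B_r}h.$$
This gives Harnack's inequality. It also shows that bounded sequences of harmonic functions have locally uniform subsequential limits. These are harmonic by (IP).

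**(R3) Conformal images.** Let $U_n$ be simply connected domains in a chart, all containing a fixed disc, with Riemann maps $\phi_n$ normalised at its centre. Then the graphs $\phi_n(\Gamma_n\cap U_n)$ satisfy (IP) in $\overline{\mathbb D}$. This follows from (R1), conformal invariance of Brownian motion, and the bound $\operatorname{diam}\phi_n(\eta)\le C(\operatorname{diam}\eta)^{1/2}$ for curves $\eta\subset U_n$.

Let $\Lambda$ be the random walk loop measure [LL, Ch. 9]. Take disjoint vertex sets $A,A'$. Let $\Pi(y,y')$ be the probability that the walk in $V$ from $y$ hits $A'$ and then first enters $A$ at $y'$. Cutting loops into round trips gives
$$\Lambda(\text{loops in }V\text{ meeting }A\text{ and }A')=\sum_{j\ge1}\frac1j\operatorname{tr}\Pi^j. \tag{2.1}$$
Let $m_V(r,R)$ be the mass of loops in $V$ that visit a vertex of $B_r$ and leave $B_R$.

**Lemma 2.1.**

(a) $m_{B_{4r}}(r,2r)\le C$ and $m_{B_1}(r,2r)\le C\log\log(10/r)$. For fixed $R$, $\limsup_n m_{B_1}(r,R)\to0$ as $r\to0$.

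(b) If $k\ge1$, then $m_{\tilde M}(r,2r)\le C(r)$.

(c) Suppose the walk in $V$ from each vertex of $B_r$ reaches $\partial B_{3r/2}$ with probability at most $\varepsilon$. If $\varepsilon$ is small, then $m_V(r,2r)\le C\varepsilon$.

*Proof.* Let $A$ consist of the vertices in $B_r$, and $A'$ of those outside $B_{0.9R}$.

In (a) and (b), Harnack's inequality gives $\Pi(y,y')\le C\,\Pi(y_0,y')$ for a fixed $y_0\in A$. So $\operatorname{tr}\Pi^j\le Cp^j$, where $p$ is the largest probability of reaching $A$ from $A'$. The mass is therefore at most $C\log\frac1{1-p}$. The Brownian values of $p$ give (a).

For (b) we need $p\le1-c$. This is clear if $\partial M\ne\emptyset$. Otherwise $\tilde M$ is the hyperbolic plane. Observe the walk at its successive exits from hyperbolic balls of a fixed small radius. Since $M$ is compact, the exit laws are uniformly close to uniform. Thus the distance from the centre of $B_r$ has bounded increments and a drift bounded below by a positive constant. The walk therefore escapes with probability bounded below.

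In (c), Harnack's inequality gives $\Pi(y,y')\le C\varepsilon\,\nu(y')$, where $\nu$ is the corresponding kernel from $y_0$ for the walk not killed outside $V$. ∎

## 3. Partition functions

For a family $\mathcal C$ of directed simple cycles, let $Z(\mathcal C)$ be the probability that independent arrows contain no cycle of $\mathcal C$. For a vertex set $A$, let $\mathcal C-A$ be the subfamily of cycles avoiding $A$. Put $R_{\mathcal C}(A)=Z(\mathcal C-A)/Z(\mathcal C)$.

An open set $V\subset M\setminus\partial M$ stands for the family of contractible cycles contained in it. Let $P_V$ be the law of the arrows conditioned to have no such cycle.

Under $P_V$, branches stopped on leaving $V$ are generated by Wilson's algorithm, which erases contractible cycles and stops at a noncontractible one [KK]. Given a union $F$ of branches, the other arrows have law $P_{V\setminus F}$. If $\eta$ is a set of arrows forming paths that all lead out of $V$, then
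$$P_V(\eta)=q(\eta)R_V(\eta). \tag{3.1}$$
Here $q(\eta)$ is the product of the transition probabilities, and in $R_V(\eta)$ we identify $\eta$ with the tails of its arrows.

**Lemma 3.1.**

(a) $R_{\mathcal C}(A)$ is increasing in $\mathcal C$, for any transition probabilities.

(b) Let $D=V\cap\bigcup_iB^i_{2r}$ and $A\subset\bigcup_iB^i_r$. Then $R_V(A)\le e^mR_D(A)$. Here $m$ is the sum over $i$ of the masses $m_{\tilde V}(r,2r)$ at a lift of $x_i$, and $\tilde V$ is the preimage of $V$ in $\tilde M$.

(c) Suppose also that $V\supset\bigcup_i B^i_{2r}$ and that $A$ consists of all vertices of $\bigcup_iB_r^i$. If $E_i$ depends on the arrows in $B_r^i$ and $E'$ on those outside $D$, then
$$P_V\Big(E'\cap\bigcap_iE_i\Big)\le e^m\,P_{V\setminus A}(E')\prod_iP_{B_{2r}^i}(E_i).$$

*Proof.* Let $g_{\mathcal C}(y)$ be the total weight of closed walks from $y$ all of whose chronologically erased cycles lie in $\mathcal C$. We recall the classical identity $R_{\mathcal C}(y)=g_{\mathcal C}(y)$ from the theory of heaps of cycles. Distinct cycles of arrows are disjoint, so
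$$\frac1{R_{\mathcal C}(y)}=1-\sum_{c\in\mathcal C,\ c\ni y}q(c)\,R_{\mathcal C-y}(c).$$
By induction on the number of vertices, the sum is the weight of those walks counted by $g_{\mathcal C}(y)$ that return to $y$ exactly once. Summing a geometric series gives the identity. Hence
$$R_{\mathcal C}(\{y_1,\dots,y_l\})=\prod_jg_{\mathcal C-\{y_1,\dots,y_{j-1}\}}(y_j),$$
which proves (a).

For (b), the closed walks counted for $V$ lift to closed walks in $\tilde V$. The factors from the $i$th disc are thus bounded by Green functions on $\tilde V$. Their product is the exponential of the mass of loops meeting the chosen lift of $A\cap B_r^i$ [LL, Ch. 9]. For $D$ there is equality, with the loops restricted to the disc.

For (c), freeze the arrows $\xi$ on $A$ and $\omega$ outside $D$. Applying (a) to the frozen transition probabilities gives
$$Z_{\xi,\omega}(V)\le Z_\xi(D)\,Z_\omega(V\setminus A)/Z(D\setminus A).$$
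Multiply by $q(\xi)q(\omega)/Z(V)$, sum over the event, and use (b). ∎

## 4. The finiteness lemma

Schramm's proof of the following lemma [S] sums over all scales. The proof below uses only the scales $s$ and $1$.

**Lemma 4.1.** Let $Q=[-1,1]^2$ in a chart containing $4Q$, or the upper half of this square in a boundary chart. Suppose every point of $2Q$ is within distance $s$ of a connected subset of $M\setminus V$ of diameter at least $s$. Then, for $n\ge n_0(s,Q)$,
$$P_V(\text{some arrow path in }V\text{ starts in }Q\text{ and leaves }2Q)\le Ce^{-c/s}.$$

*Proof.* Let $\Omega=V\cap\operatorname{int}(2Q)$. By (3.1) and Lemma 3.1(a), the complementary event is at least as likely under $P_V$ as under $P_\Omega$. So we work under $P_\Omega$.

Let $\mathcal E$ be the event that an arrow path in $\Omega$ crosses the rectangle $2Q\cap\{\operatorname{Re}z\ge1\}$ from left to right. It suffices to bound $P_\Omega(\mathcal E)$, since the other sides of $2Q$ are treated in the same way.

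Let $\Sigma$ be the middle vertical third of this rectangle. Let $h(y)$ be the probability that the walk from $y$ leaves $\Omega$ through the right side. This is also the probability that the branch of $y$ does so.

On $\mathcal E$, let $\gamma$ be the lowest crossing. Arrow paths that meet coincide afterwards, so the value of $\gamma$ does not depend on the arrows in $\Sigma$ strictly above $\gamma$. Let $p_\gamma(y)$ be the probability that the walk from $y$ reaches $\gamma$ while staying in $\Omega\cap\Sigma$ and above $\gamma$. Freeze all the other arrows and run Wilson's algorithm from $y$. A walk that reaches $\gamma$ follows it to the right side. Therefore
$$E_\Omega[1_{\mathcal E}\,p_\gamma(y)]\le h(y). \tag{4.1}$$

Let $X$ be an independent walk started above $2Q$ and stopped on leaving $4Q$. It is *not* killed outside $V$. For $y\in\Omega\cap\Sigma$, let $\nu(y)$ be the expected number of times $X$ arrives at $y$ along an edge not contained in $\Omega$. Each such arrival starts an excursion in $\Omega$.

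With probability at least $c$, the walk $X$ descends through $\Sigma$ from top to bottom. It then hits $\gamma$ from above during one of these excursions. So $\sum_y\nu(y)p_\gamma(y)\ge c$ for every $\gamma$. By (4.1),
$$c\,P_\Omega(\mathcal E)\le\sum_y\nu(y)h(y).$$

The right side is the expected number of excursions of $X$ in $\Omega$ from $\Sigma$ to the right side. The expected number of passages of $X$ from $\Sigma$ to $\{\operatorname{Re}z=1.8\}$ is bounded. After each one, $X$ reaches the right side within $\Omega$ with probability at most $Ce^{-c/s}$. This is because it leaves $V$ with probability bounded below whenever it moves a distance $10s$. ∎

## 5. Finitely many unconditioned branches

This section follows the ideas of [LSW], [YY], [U] and [BLR2, §3]. We include proofs because we need the statements for arbitrary sequences of graphs satisfying only (IP). The *$\rho$-times* of a curve are the successive times at which it has moved a distance $\rho$.

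**Lemma 5.1.** If walks stopped at stopping times form a tight family of curves, so do their loop-erasures. Every subsequential limit is simple, except that its endpoint may lie on an earlier part of it.

*Proof.* A family of curves is tight if and only if, for each $\rho$, the number of $\rho$-times is tight. The vertices of the loop-erasure occur in order along the walk, so tightness is inherited.

Suppose a limit $\gamma$ has $\gamma(s)=\gamma(s')$, and is nonconstant between $s$ and $s'$ and after $s'$. It is also nonconstant before $s$, since Brownian motion does not return to its starting point.

For small $\rho$, there is then a $\rho$-time of the walk with two properties. First, it precedes the last visit to the vertex approximating $\gamma(s')$. Second, the current loop-erasure $Y$ begins with the approximation of $\gamma[0,s]$ and a further piece of diameter $10\rho$, neither of which is hit again.

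Cut $Y$ at one of its own $\rho$-times in that further piece, obtaining an initial segment $Y'$. The walk later comes within $o(1)$ of $Y'$ and then moves a macroscopic distance without hitting it. The number of such pairs (time, $Y'$) is tight, and $Y'$ is known at that time. By (R1) the probability tends to $0$. ∎

**Lemma 5.2.** Let simply connected domains $U_n$ converge to $U$ in the Carathéodory sense, seen from vertices $w_n\to w\in U$. The reversed loop-erasure of the walk in $U_n$ from $w_n$ converges to radial SLE$_2$ in $U$, started from harmonic measure.

*Proof.* By (R3) and tightness we may work in $\mathbb D$, with $w=0$. Let $H(z,b)$ be the probability of exiting through the edge $b$. We first show that, if $b_n\to b$ and $H(0,b_n)>0$, then
$$h_n(z):=\frac{H(z,b_n)}{H(0,b_n)}\longrightarrow\operatorname{Re}\frac{b+z}{b-z}. \tag{5.1}$$

Let $z$ be close to $\partial\mathbb D$ with $|z-b|>\varepsilon$. Take a path from $z$ to $b_n$ on which $h_n\ge h_n(z)$. Any two trajectories from $0$ that closely follow the two radii ending at $be^{\pm \mathrm i\varepsilon/2}$ together separate $z$ from $b_n$. So the path meets every trajectory of one of these two kinds. Hence $1=h_n(0)\ge c(\varepsilon)h_n(z)$.

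By this bound and (IP), any limit of $h_n$ is a positive harmonic function vanishing on $\partial\mathbb D\setminus\{b\}$. This proves (5.1).

The loop-erased walk from $z$ ends with an edge $b$ followed by a path $\eta$ with probability $q(\eta)R_{\mathbb D}(\eta)H_{\mathbb D\setminus\eta}(z,b)$. So $H_{\mathbb D\setminus\eta}(z,b)/H_{\mathbb D\setminus\eta}(0,b)$ is a likelihood ratio. It is a martingale for the reversed curve, and by (R2) it is bounded up to capacity $t$ when $|z|<e^{-t}/8$.

A subsequential limit is simple by Lemma 5.1, and meets $\partial\mathbb D$ only at its start. It is therefore a Loewner curve, with maps $g_t$ and a continuous driving function $e^{\mathrm i\xi_t}$. Apply (5.1) in the slit domains, using (R3). It shows that $\operatorname{Re}\frac{e^{\mathrm i\xi_t}+g_t(z)}{e^{\mathrm i\xi_t}-g_t(z)}$ is a martingale.

Differentiating at $z=0$, we find that $e^{t-\mathrm i\xi_t}$ is a martingale. By Itô's formula, $\xi$ is a local martingale with quadratic variation $2t$. ∎

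**Proposition 5.3.** Under $P_n$, the successive paths of Wilson's algorithm from $S$ converge jointly in law. The limit depends only on $(M,S)$. Its union $\mathcal F_S$ is a finite embedded graph contained in finitely many Brownian traces.

*Proof.* **Tightness.** The stopped walks are clearly tight if $\partial M\neq\emptyset$. Otherwise fix a simple arc in $\tilde M$ whose projection crosses itself transversally. Each time lifted Brownian motion reaches a new integer distance from its start, it has probability bounded below of next traversing an unvisited thin tube around a translate of this arc. So this happens in finite time. When the walk does the same, its lifted loop-erasure traverses the tube and does not project to a simple path. A noncontractible cycle has therefore been closed by then.

**Decomposition.** Consider the walk from $z\in S$, lifted to $\tilde M$, with current loop-erasure $Y$. Fix $\rho$ much smaller than the injectivity radius. Divide the walk into *stages*, each of which runs until the exit from a ball $O$ around its starting point. The radius is $\min(\rho,d/2)$ times an independent uniform variable in $[1/2,1]$, where $d$ is the current distance to $z$ in $M$. In the first stage use $\rho$ in place of the minimum. The number of stages is tight, and the first stage is covered by Lemma 5.2.

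Divide each later stage into *steps*. Let $A$ be the union of the lifts of $\partial M$, the lifts of the earlier branches, and the other lifts of the current path. A step runs until the walk hits $A\cup\partial O$. There are three outcomes:

- If it hits $\partial O$, the stage ends.
- If it hits a lift of a part of $Y$ erased during the step, we update $A$ and make another step.
- Otherwise the branch is complete.

Each step of the second kind erases a new piece, of diameter at least $\rho$, of the path present at the start of the stage. So the number of steps is tight, and it suffices to treat one step.

**One step.** Assume that the earlier branches and $Y$ converge almost surely, and that the limit of $Y$ projects to a simple curve disjoint from them. These limits have zero area. Since the radius is random, they meet $\partial O$ in a set of zero length.

Let $X[0,\tau]$ be the walk during the step. Let $s(t)$ be the first parameter of $Y$ visited by $X[0,t]$. The limit of $X(\tau)$ is almost surely not on $Y$. So (R1), applied to initial segments of $Y$, shows that $X$, $s(\tau)$ and the outcome of the step converge jointly.

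The new path is $Y[0,s(\tau)]$ followed by the loop-erasure of the last excursion from $w=Y(s(\tau))$. By Lemma 5.1, its subsequential limits are simple, apart from a cycle closed at the end. Given $w$ and the exit edge, the loop-erasure of the excursion has the same law as the path $\beta$ obtained by erasing loops backwards [LL, Ch. 9]. It remains to show that the limit law of $(s(\tau),\beta)$ is unique.

Take a generic $\varepsilon>0$, and let $T_j$ be the $\varepsilon$-times of $X$. Let $T_J$ be the first of them after the last visit to $w$. It precedes $\tau$ with probability tending to one as $\varepsilon\to0$.

The component of $X(T_j)$ in $O\setminus(A\cup Y[0,s(T_j)])$ is simply connected, since every removed piece is connected to $\partial O$. The event $\{J=j\}$ is the intersection of two events: one known at time $T_j$, and the event that the walk leaves this component through $A\cup\partial O$. Let $\beta^\varepsilon$ be the backward erasure of $X[T_J,\tau]$. By the Markov property and Lemma 5.2, $(s(\tau),\beta^\varepsilon)$ has a limit law that does not depend on the graphs.

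Read from $X(\tau)$, the paths $\beta$ and $\beta^\varepsilon$ agree until they first come within $3\varepsilon$ of $w$. Limits of $\beta$ are simple, so the diameter of the rest of $\beta$ tends to zero in probability as $\varepsilon\to0$. This determines the limit law. ∎

## 6. Two disjoint branches at a puncture

In this section we work in the chart at one puncture and drop the index $i$. In a Temperleyan forest the branches of $u$ and $v$ are disjoint until they leave the chart. Otherwise they would form a contractible cycle with $e$, and the complement of the skeleton would have a disc component. In particular, *there exist disjoint paths of positive probability from $u$ and $v$ out of the chart.*

A *spinor* is a real function on the double cover of the punctured disc, or on the lifted graph, that changes sign between the sheets. A bounded harmonic spinor in the continuum has an expansion
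$$f=\operatorname{Re}\big(a(f)z^{1/2}+a_1z^{3/2}+\cdots\big).$$
We write $f_n\to f$ if the $f_n$ are discrete harmonic spinors, uniformly bounded in a fixed neighbourhood of $0$, that converge locally uniformly away from $0$. Fix lifts of $u$ and $v$.

**Lemma 6.1.** If $f_n\to f$ and $f_n(u)=f_n(v)=0$, then $a(f)=0$.

*Proof.* Suppose $a(f)\ne0$. Then $f=\operatorname{Re}\sqrt\zeta$ for a local conformal coordinate $\zeta$. After multiplying by a constant, we may assume that the neighbourhood contains $\{|\zeta|\le2\}$. Lift everything to the coordinate $\log\zeta=\tau+\mathrm i\theta$. Then $f=e^{\tau/2}\cos(\theta/2)$ has sign $(-1)^l$ on the strip $\Sigma_l=\{|\theta-2\pi l|\le\pi\}$.

**Arms.** The lifts of $u$ and $v$ are joined to $\tau=-\infty$ by lifts of the two halves of $e$. List them from bottom to top as $w_j$, $j\in\mathbb Z$, so that $w_{j+2}=w_j+2\pi \mathrm i$. The two disjoint paths lift to disjoint paths $p_j$ from the $w_j$.

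Define $A_j^\pm$ by following $p_j$ for as long as $f_n=0$. If $p_j$ next reaches a nonzero value, then by harmonicity its last zero has out-neighbours of both signs. In that case continue through one of sign $\pm$, along a path of that strict sign given by the maximum principle. Stop at $\tau=0$.

Then $\pm f_n\ge0$ on $A_j^\pm$, and $A_j^+\cap A_{j'}^-=\emptyset$ for $j\ne j'$. We choose these paths so that $A_{j+2}^\pm=A_j^\mp+2\pi \mathrm i$.

The part of $A_j^\pm$ after its last visit to $\tau=-3$ is a crossing of $\{-3\le\tau\le0\}$. It lies within $o(1)$ of a single strip of sign $\pm$. Call the index of this strip $l_j^\pm$. Thus $l_j^+$ is even and $l_j^-$ is odd.

**Claim: $l_j^\pm<l_{j+1}^\mp$ for large $n$.** By disjointness, the crossing belonging to $A_j^\pm$ lies below the one belonging to $A_{j+1}^\mp$. Suppose the claim fails. Then the two indices differ by one, and both crossings lie within $o(1)$ of the line separating the two strips.

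By symmetry, suppose that $f>0$ just above this line. Then $f_n\ge0$ on the lower crossing and $f_n\le0$ on the upper one. In $\{-3<\tau<0\}$ define
$$g_n=\begin{cases}f_n&\text{on and above the upper crossing,}\\ \min(f_n,0)&\text{between the crossings,}\\0&\text{on and below the lower crossing.}\end{cases}$$

This function is superharmonic:

- At a vertex of the first region, $g_n=f_n$, and $g_n\le f_n$ at all its neighbours.
- At a vertex of the second region, $g_n$ agrees with the superharmonic function $\min(f_n,0)$, both there and at all its neighbours.
- At a vertex of the third region, $g_n=0$, and $g_n\le0$ at all its neighbours.

Near a point of the line, $g_n$ converges uniformly to $\max(f,0)$. By (IP) this limit is superharmonic. But it is nonnegative, vanishes at that point, and is not identically zero. This contradiction proves the claim.

The claim gives $l_0^+<l_1^-<l_2^+=l_0^-+1$, and so $l_0^+<l_0^-$. Exchanging the signs gives $l_0^-<l_0^+$, a contradiction. ∎

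Write $[f,g]=f(u)g(v)-f(v)g(u)$.

**Corollary 6.2.** There are numbers $\kappa_n\ne0$ such that, whenever $f_n\to f$ and $g_n\to g$,
$$[f_n,g_n]/\kappa_n\to\operatorname{Im}\big(\overline{a(f)}\,a(g)\big).$$
Consequently, for $n\ge n_0(r)$ and all spinors harmonic in $B_r$,
$$|[f,g]|\le Cr^{-1}|\kappa_n|\,\sup_{B_r}|f|\,\sup_{B_r}|g|. \tag{6.1}$$

*Proof.* Let $h_n,h_n'$ be the discrete harmonic spinors in $B_1$ with boundary values $\operatorname{Re}\sqrt z$ and $\operatorname{Re}(\mathrm i\sqrt z)$. By (IP) they converge to these functions. Put $\kappa_n=[h_n,h_n']$. Lemma 6.1, applied to normalised linear combinations along subsequences, shows that $\kappa_n\ne0$ for large $n$.

Choose real $s_n,t_n$ such that $f_n-s_nh_n-t_nh_n'$ vanishes at $u$ and $v$. Divide it by $1+|s_n|+|t_n|$ and apply Lemma 6.1 along subsequences. This gives $s_n+\mathrm it_n\to a(f)$. The same holds for $g_n$, and bilinearity gives the limit. The bound (6.1) follows by compactness (R2). ∎

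For a loop $\ell$, let $\sigma(\ell)=-1$ if its winding number about $0$ is odd, and $\sigma(\ell)=1$ otherwise. Let $\lambda(U)$ be the $\Lambda$-mass of odd loops in $U$. Let $\operatorname{rad}U$ be the conformal radius of $U$ at $0$.

**Lemma 6.3.** If $U_n\subset B_1$ are simply connected and contain a fixed disc $B_r$, then
$$\lambda(U_n)-\lambda(B_1)-\tfrac18\log\operatorname{rad}U_n\to0.$$

*Proof.* For simple random walk in finite simply connected subsets of $\mathbb Z^2$, [BLV, Theorem 1.4] gives $e^{2\lambda}=c_1\operatorname{rad}^{1/4}(1+O(\operatorname{rad}^{-c_2}))$, with absolute constants $c_1,c_2>0$.

Pass to a subsequence along which $\overline{B_1}\setminus U_n$ converges to a set $K$. It suffices to show that $\lambda(U_n)-\lambda(B_1)$ has a limit depending only on $K$. We can then evaluate that limit on fine square grids, using lattice approximations of the domains.

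Let $A$ be the set of vertices of $B_1$ with $\operatorname{Re}z\ge\varepsilon$, and $A'$ the set with $\operatorname{Re}z\le-\varepsilon$. An odd loop that misses $A$ or $A'$ visits $B_{2\varepsilon}$. Such loops inside $B_r$ cancel in the difference. By Lemma 2.1(a), the others have mass tending to $0$ with $\varepsilon$. So we need only treat odd loops meeting both $A$ and $A'$.

As in (2.1), their mass is $\sum_jj^{-1}\sum_{y\in A}\Pi_j(y,y)$. Here $\Pi_j$ is the kernel of $j$ round trips in $U_n$ with an odd number of crossings of the negative axis.

Let $\nu$ be the hitting distribution of $A$ for the walk in $B_2$ from a fixed vertex of $A'$. By Harnack's inequality, $\Pi_j(z,y)\le Cp^j\nu(y)$ for some $p<1$. Extend $z\mapsto\Pi_j(z,y)/\nu(y)$ by zero outside $U_n$. By (R1) and (R2), these functions are asymptotically equicontinuous on $A$, uniformly in $y$.

Partition $A$ into small cells $I$, and pick $z_I\in I$. Up to an error that tends to zero with the cell size,
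$$\sum_y\Pi_j(y,y)=\sum_I\Pi_j(z_I,I).$$
By (R1), the right side converges to a sum of Brownian probabilities depending only on $K$. ∎

For an exit edge $y$ of a simply connected domain $U$, fix a lift $\tilde y$. Let $H_y$ be the probability of exiting through $\tilde y$ minus the probability of exiting through the other lift. It is a harmonic spinor. Call the branches of $u$ and $v$ *disjoint* if they share no vertex in $U$. Fomin's identity [F] with signed weights, as used in [BLV] and [BLLP], gives
$$Z(U)\,P_U(\text{disjoint, with exit edges }\{y,y'\})=Z^\sigma(U)\,|[H_y,H_{y'}]|. \tag{6.2}$$
Here $Z^\sigma$ is the determinant of the signed Laplacian. Its loop expansion and Forman's cycle expansion [Fo] give
$$Z^\sigma(U)=Z(U)e^{2\lambda(U)}=\mathbf E\prod_{c\subset U}(1-\sigma(c)), \tag{6.3}$$
where $\mathbf E$ refers to independent arrows and $c$ runs over their cycles.

To check (6.2), note that Fomin's identity expresses $Z^\sigma(U)[H_y,H_{y'}]$ as a sum of terms $\pm q(\eta)Z^\sigma(U\setminus\eta)$ over disjoint pairs of paths $\eta$. No odd loop avoids $\eta$, so $Z^\sigma(U\setminus\eta)=Z(U\setminus\eta)$.

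In the logarithmic cover, $\eta$ matches the lifts of $u,v$ with those of $y,y'$ by an order-preserving shift. Increasing the shift by one changes both the sign of the permutation and the product of the sheet signs. So all terms have the same sign. This sign is moreover the same for all pairs $y<y'$, if the exit edges are lifted and ordered along one turn of the boundary.

**Proposition 6.4.** Let simply connected $U_n\subset B_1$ converge to $U=\psi(\mathbb D)$ in the Carathéodory sense, where $\psi(0)=0$. Consider the law under $P_{U_n}$ of the unordered pair of exit points, restricted to the event that the branches are disjoint. Divided by $c_n$, it converges to the image under $\psi$ of
$$|\psi'(0)|^{-3/4}\,\frac{|e^{\mathrm i\theta}-e^{\mathrm i\theta'}|}{16\pi}\,d\theta\,d\theta'\qquad\text{on }[0,2\pi)^2.$$
Moreover $c_n\sim\frac4\pi|\kappa_n|e^{2\lambda(B_1)}$.

*Proof.* Label exit edges by their angles under the Riemann map of $U_n$, and divide the measure by $|\kappa_n|e^{2\lambda(B_1)}$. By (6.1), (6.2), Harnack's inequality and Lemma 6.3, it is bounded by a constant times the product of two discrete harmonic measures. So neighbourhoods of the diagonal have small mass. By (R1) and (R3), it also follows that exit points and angles are related by $\psi$ in any limit.

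For an interval $I\subset[0,2\pi)$, the spinor $\sum_{y\in I}H_y$ converges to its continuum counterpart $f_I$. A Fourier expansion gives
$$a(f_I)=\psi'(0)^{-1/2}\,\frac1\pi\int_Ie^{-\mathrm i\theta/2}d\theta .$$
For $I<I'$, all the determinants in (6.2) have the same sign, so we may sum inside the bracket. By Corollary 6.2 and Lemma 6.3, the mass of $I\times I'$ tends to
$$|\psi'(0)|^{1/4-1}\,\frac1{\pi^2}\int_I\int_{I'}\sin\frac{\theta'-\theta}2\,d\theta'\,d\theta .$$
For $U=B_1$ the total mass is $4/\pi$. Both statements follow. ∎

Let $\operatorname{Arm}(r)$ be the event that the branches of $u$ and $v$ leave $B_r$ and share no vertex before their first exits.

**Lemma 6.5.** For $r\le1/2$ and $n\ge n_0(r)$, we have $P_{B_{2r}}(\operatorname{Arm}(r))\le Cr^{-3/4}c_n$.

*Proof.* Put $D=B_r$ and $V=B_{2r}$, and let $A$ be the set of vertices of $B_{r/2}$. Call a cycle in $V$ *long* if it meets $A$ and is not contained in $D$. To get an upper bound, we drop the requirement that there are no long cycles.

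Freeze the arrows outside $A$, and apply (6.2) in $D$ to the frozen chain. (If that chain cannot exit from some vertex, the frozen arrows contribute zero.) The chain is unchanged in $B_{r/2}$. So Harnack's inequality gives $\sum_y\sup_{B_{r/4}}|H_y|\le C$, and (6.1) applies. Average over the frozen arrows and use (6.3):
$$Z(V)P_V(\operatorname{Arm}(r))\le Cr^{-1}|\kappa_n|\ \mathbf E\Big[1_{\{\text{no cycle in }V\setminus A\}}\prod_{c\subset D}(1-\sigma(c))\Big].$$

Decompose according to the set $\mathcal L$ of long cycles that are present. The expectation is at most
$$\sum_{\mathcal L}q(\mathcal L)Z^\sigma(V\setminus\mathcal L)\le e^{2\lambda(V)}\sum_{\mathcal L}q(\mathcal L)Z(V\setminus\mathcal L)=e^{2\lambda(V)}Z(\mathcal C),$$
where $\mathcal C$ is the family of cycles in $V$ that are not long. By Lemmas 3.1 and 2.1(a),
$$Z(\mathcal C)=\frac{Z(V\setminus A)}{R_{\mathcal C}(A)}\le Z(V)\frac{R_V(A)}{R_D(A)}\le CZ(V).$$
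Hence $P_V(\operatorname{Arm}(r))\le Cr^{-1}|\kappa_n|e^{2\lambda(B_{2r})}$. Lemma 6.3 and Proposition 6.4 finish the proof. ∎

## 7. Branches do not return to a puncture

**Lemma 7.1.** Fix $r<1/2$. Let $\varepsilon$ be small, let $L=\log(1/\varepsilon)$, and let $A$ be the set of vertices of $B_\varepsilon$. Under $P_{B_1\setminus A}$, the probability that three disjoint arrow paths cross $\{3\varepsilon\le|z|\le r\}$, in any directions, is at most $C(r)L^C\varepsilon^{9/10}$.

*Proof.* In logarithmic coordinates the domain is a cylinder of length $L$. Sample the branches of a net of spacing $c'/L$, with $c'$ small. It has $O(L^3)$ points.

Apply Lemma 4.1 to $O(L)$ squares. Outside an event of probability $Ce^{-L}$, every crossing lies in these branches, apart from an initial piece of bounded diameter. By a union bound over triples, it suffices to bound the probability that the branches of three given points contain three disjoint crossings of a cylinder of length $L-O_r(1)$.

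Generate these branches first, by Wilson's algorithm. Cut the cylinder into 20 equal blocks. There are at most two merging points. So in at least 18 blocks there are three disjoint crossings of the block, each inside the loop-erasure of a single walk.

An *attempt* starts when a walk, having been outside a block, gets a distance $1$ inside it. It ends when the walk leaves the block. Call the attempt *exceptional* if two conditions hold:

- At its start, the earlier branches or the current loop-erasure contain a crossing of the block.
- The walk reaches the far end of the block without touching the earliest such crossing.

In each of the 18 blocks, tracing the second and the third crossing requires two exceptional attempts. Indeed, touching the first crossing would either stop the walk or erase part of that crossing.

By (R1), an attempt is exceptional with conditional probability at most $C(r)e^{-L/40}$. At any stopping time, the expected number of future attempts is $O(L)$. So 36 exceptional attempts occur with probability at most $(C(r)Le^{-L/40})^{36}$. ∎

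Let $\mathcal G_r$ be the $\sigma$-field generated by the branches of all vertices outside $\bigcup_iB_r^i$.

**Proposition 7.2.** We have $P_n(\mathsf T)\le C\mathbf c_n$. For $r<1/2$, small $\varepsilon$, large $n$ and every $\mathcal E\in\mathcal G_r$,
$$P_n(\mathsf T\cap\mathcal E)\le\big(C(\varepsilon)P_n(\mathcal E)+C(r)\varepsilon^{1/10}\big)\,\mathbf c_n .$$

*Proof.* We may assume $k\ge1$. By Lemmas 3.1(c), 2.1(b) and 6.5, for $\varepsilon\le1$ and every $V\supset\bigcup_iB^i_\varepsilon$,
$$P_V\Big(\bigcap_i\operatorname{Arm}_i(\varepsilon/2)\Big)\le C(\varepsilon)\mathbf c_n. \tag{7.1}$$
Since $\mathsf T$ implies all the arm events, the first assertion follows.

Let $\mathcal R$ be the event that a branch from outside $\bigcup_iB_r^i$ enters $\bigcup_iB^i_\varepsilon$. Conditioning on $\mathcal G_r$ and using (7.1) gives
$$P_n(\mathsf T\cap\mathcal E\cap\mathcal R^c)\le C(\varepsilon)P_n(\mathcal E)\,\mathbf c_n.$$

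On $\mathsf T\cap\mathcal R$, the annulus $\{3\varepsilon\le|z|\le r\}$ at some puncture $i$ has two disjoint outward crossings and one inward crossing. These three are disjoint, because arrow paths that meet coincide afterwards.

Apply Lemma 3.1(c) with radius $1/2$ to separate the punctures. By Lemma 6.5, each other puncture $l$ contributes a factor $Cc_{n,l}$. In $B_1^i$, apply Lemma 3.1(c) again with radius $\varepsilon$, to separate $\operatorname{Arm}(\varepsilon)$ from the three crossings. By Lemma 2.1(a) this costs a factor $L^C$. Lemmas 6.5 and 7.1 now give
$$P_n(\mathsf T\cap\mathcal R)\le C(r)L^C\varepsilon^{-3/4}\varepsilon^{9/10}\,\mathbf c_n\le C(r)\varepsilon^{1/10}\,\mathbf c_n. \qquad∎$$

## 8. Proofs of the theorems

**Step 1: topology.** Let $k\ge1$. The graph $\mathfrak s\cup\partial M$ has Euler characteristic $-k=\chi(M)$. So the Euler characteristics of its complementary components sum to zero. They are therefore all annuli if and only if none is a disc. This holds if and only if each component of the graph is $\pi_1$-injective.

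Adding further branches only attaches trees or adds components with one noncontractible cycle. It does not affect injectivity.

For a finite graph $G\supset\partial M$, Lefschetz duality gives
$$N(G)=\dim H_2(M)+\dim\ker\big(H_1(G)\to H_1(M)\big).$$
Thus injectivity and $N(G)$ depend only on the homotopy type of the map $G\to M$. Also $N(G)$ is increasing in $G$, and $N$ is at most a constant plus the number of cycles of $T$.

**Step 2: exponential moments.** Under $P_n^1$, sample the skeleton, and then run Wilson's algorithm starting with an $s$-net. Up to this point at most $C(s)$ cycles are created. From then on, whatever has been sampled, Lemma 4.1 bounds the conditional probability of a further cycle by $Ce^{-c/s}$. Since $s$ is arbitrary, all exponential moments of the number of cycles and of $N$ are bounded under $P_n^1$.

In particular, $dP_n^\alpha/dP_n^1$ is bounded in $L^2$. So the same moment bounds hold under $P_n^\alpha$.

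**Step 3: the weight.** Fix $S$, and write $F=F_S$ and $D=\bigcup_iB_1^i$. Let $\eta$ consist of the branches of the $u_i,v_i$, stopped on hitting $F$. On $\mathsf T$ define
$$\rho_S=1_{\{\eta\subset D\}}\frac{P_{D\setminus F}(\eta)}{P_{M\setminus F}(\eta)},\qquad N_S=N(F\cup\mathfrak s)\le N.$$
By (3.1) and Lemma 3.1(a), $0\le\rho_S\le1$. Put
$$W_{S,n}=\mathbf c_n^{-1}E_n\big[\rho_S\,\alpha^{N_S}1_{\mathsf T}\mid F\big].$$
Given $F$, the factor $\rho_S$ replaces the law of $\eta$ by its law under independent wired trees in the sets $B_1^i\setminus F$.

By Proposition 5.3 we may assume that $F\to\mathcal F_S$ almost surely. Since $\mathcal F_S$ lies in Brownian traces, it avoids the punctures and meets $\partial D$ in a set of zero length. For the same reason, its paths attach only at interior points of earlier edges. So $F$ converges as a map from a fixed abstract graph into $M$.

By Step 1, admissibility and $N_S$ are then eventually constant along convergent sequences of exit points, outside a null set of limits. Proposition 6.4 gives
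$$(F_S,W_{S,n})\to(\mathcal F_S,W_S)\quad\text{in law under }P_n. \tag{8.1}$$

**Step 4: a lower bound for $P_n(\mathsf T)$.** Suppose $k\ge1$. Cut $M$ into $k$ pairs of pants, the $i$th containing $\overline{B_1^i}$. In it choose an arc that joins two different boundary circles and crosses $B_1^i$ along its real diameter. The cutting curves, these arcs and $\partial M$ cut $M$ into annuli.

Let $S^0$ consist of one point on each cutting curve, followed by the points $\pm1/2$ of each chart. With probability bounded below, the walks from the first points close cycles in thin annuli around the cutting curves, and the others follow the arcs outwards until they stop.

On this event the two branches in each $B_1^i$ have positive harmonic measure. Joining them in each disc gives an admissible graph. Hence $E[W_{S^0}]>0$. By (8.1) with $\alpha=1$ and Fatou's lemma, $P_n(\mathsf T)\ge c\,\mathbf c_n$. This bound is trivial if $k=0$.

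Together with Proposition 7.2, we get $P_n(\mathsf T)\asymp\mathbf c_n$ and, for large $n$,
$$P_n^1(\mathcal E)\le C(\varepsilon)P_n(\mathcal E)+C(r)\varepsilon^{1/10}\qquad(\mathcal E\in\mathcal G_r). \tag{8.2}$$

For $\mathcal E\in\sigma(F_S)$, Step 2 and the Cauchy–Schwarz inequality give $E_n[W_{S,n}1_{\mathcal E}]\le CP_n^1(\mathcal E)^{1/2}$. We have $\sigma(F_S)\subset\mathcal G_r$ for small $r$. So (8.2) shows that the $W_{S,n}$ are uniformly integrable. Therefore
$$E_n[\Phi(F_S)W_{S,n}]\to E[\Phi(\mathcal F_S)W_S]. \tag{8.3}$$

**Step 5: dense sets.** Fix a small $d>0$. Let $\mathcal B_j$ be the event that some arrow path of diameter at least $d$ avoids $F_{S_j}\cup\partial M$. We claim that
$$\lim_j\limsup_nP_n^1(\mathcal B_j)=0. \tag{8.4}$$

Take $r\ll d$. Such a path has a subpath of diameter at least $d/10$ outside $\bigcup_iB^i_{2r}$. That subpath avoids the branches of the points of $S_j$ outside $\bigcup_i\overline{B_r^i}$. The existence of such a subpath is an event in $\mathcal G_r$. By Lemma 4.1, its $P_n$-probability tends to zero as $n\to\infty$ and then $j\to\infty$. Now (8.2) gives (8.4).

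Outside $\mathcal B_j$, all cycles lie in $F_{S_j}$, so $N_{S_j}=N$. Also $\eta\subset\bigcup_iB^i_{1/2}$. Since $F_{S_j}$ becomes dense, Lemmas 3.1(b) and 2.1(c) show that $\rho_{S_j}\to1$ outside $\mathcal B_j$, in the same order of limits.

Using Step 2 and $P_n(\mathsf T)\le C\mathbf c_n$, we obtain
$$\lim_j\limsup_n\Big|\mathbf c_n^{-1}E_n[\Phi(F_S)\alpha^N1_{\mathsf T}]-E_n[\Phi(F_S)W_{S_j,n}]\Big|=0.$$
Combined with (8.3) for $S_j$, this shows that the two limits
$$\lim_n\mathbf c_n^{-1}E_n[\Phi(F_S)\alpha^N1_{\mathsf T}]\qquad\text{and}\qquad\lim_jE[\Phi(\mathcal F_S)W_{S_j}]$$
exist and are equal. For $\Phi=1$ their common value $\mathcal Z$ is positive and finite, by Steps 2 and 4. This proves the formulas of Theorem 2.

**Step 6: the whole forest.** By (8.2) and Step 2, each $F_{S_j}$ is tight under $P_n^\alpha$. By Step 5 it converges in law, to a limit that does not depend on the graphs.

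Outside $\mathcal B_j$, and for large $j$, every simple arrow path is within distance $2d$ of a path in $F_{S_j}$, possibly a constant one. By (8.4) and Step 2, the laws of the forests under $P_n^\alpha$ therefore form a Cauchy sequence on a complete separable metric space. Their limit is determined by the limits of the $F_{S_j}$, so it does not depend on the graphs.

Finally, (IP) is preserved by conformal isomorphisms of marked surfaces. Hence the limit is conformally invariant. This completes the proofs of Theorems 1 and 2. ∎
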